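\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Di}{Div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\Bg}{\boldsymbol{g}}
\newcommand{\Bn}{\boldsymbol{n}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\BF}{\boldsymbol{F}}
\newcommand{\BG}{\boldsymbol{G}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
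\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}

\begin{document}
\title[Compressible flow with surface tension]{A short proof of the $\CR$-bounded resolvent estimates for barotropic compressible flows with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Zhang's theorem on $\CR$-bounded solution operators for the linearized compressible Navier--Stokes equations with free surface and surface tension in a general domain. The capillary force is lifted by a Boussinesq field from static elasticity, and the height is then given by the scalar multiplier $(\lambda+\kappa\sqrt{1+|\xi'|^2})^{-1}$. Inertia, density and curvature leave remainders which are removed by a single Neumann series. We need neither the Lopatinski determinant of the capillary problem nor a problem in a bent half space.
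\end{abstract}
\maketitle

\section{Introduction}
\subsection{Model}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded or unbounded domain whose boundary consists of a free part $\Gamma_0$, with outer unit normal $\Bn$, and a rigid part $\Gamma_1$. We are concerned with the resolvent problem
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\lambda\eta+\gamma_1\di\Bu=d&&\text{in }\Omega,\\
&\gamma_1\lambda\Bu-\Di\big(\BS(\Bu)-\gamma_2\eta\BI\big)=\BF&&\text{in }\Omega,\\
&\big(\BS(\Bu)-\gamma_2\eta\BI\big)\Bn+\sigma(m-\Delta_{\Gamma_0})h\,\Bn=\BG&&\text{on }\Gamma_0,\\
&\lambda h-\Bu\cdot\Bn=K&&\text{on }\Gamma_0,\\
&\Bu=0&&\text{on }\Gamma_1.
\end{aligned}\right.
\end{equation}
Here $\BS(\Bu):=\mu(\nabla\Bu+\nabla\Bu^\top)+(\nu-\mu)\di\Bu\,\BI$, so that $\Di\BS(\Bu)=\mu\Delta\Bu+\nu\nabla\di\Bu$. The constants $\mu,\nu,\sigma$ and the functions $\gamma_1,\gamma_2$ are positive, and $\Delta_{\Gamma_0}$ is the Laplace--Beltrami operator. The unknowns $\eta,\Bu,h$ describe the density, the velocity and the height of the free surface in the linearized motion of a viscous barotropic gas. By Weis' multiplier theorem \cite{Weis}, $\CR$-bounded solution operators for \eqref{eq:main} lead to maximal $L_p$-$L_q$ regularity.

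Such operators were constructed by Enomoto and Shibata \cite{ES} for the non-slip condition, and by G\"otz and Shibata \cite{GS} and Enomoto, von Below and Shibata \cite{EBS} for a free surface with $\sigma=0$. The case $\sigma>0$ is the main theorem of Zhang \cite[Theorem 2.4]{Zhang}. His proof solves the half space problem exactly, bounds the resulting Lopatinski determinant from below in several parameter regimes, and estimates the solution formulas by Volevich's trick. One perturbation argument then leads to the bent half space, and a second one to $\Omega$. The same scheme is used by Shibata \cite{Shi} for incompressible fluids and by Maryani and Murata \cite{MM1,MM2} for Korteweg fluids. Pr\"uss and Simonett \cite{PS} also work with the exact boundary symbol, in the two-phase incompressible case.

Our purpose is to prove Zhang's theorem without solving any model problem with surface tension exactly. The guiding observation is that surface tension competes with the term $\lambda h$ only at tangential frequencies $|\xi'|\gtrsim|\lambda|$, while inertia matters only for $|\xi'|\lesssim|\lambda|^{1/2}$. For large $|\lambda|$ the response of the fluid to the capillary force may therefore be taken to be static. The static response is explicit, and it reduces the kinematic condition to
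\[
\lambda h+\kappa\sqrt{1-\Delta'}\,h=k,\qquad \kappa:=\frac{\sigma}{2\mu}+\frac{\sigma}{2\nu}.
\]
The error made by neglecting inertia is not small, but it is controlled by a weaker norm of the data. So is the error made by cutting the data into pieces. Giving this weaker norm a large weight, we can pass from flat approximate solutions to the exact solution in $\Omega$ in one step.

The static field is Boussinesq's solution for an elastic half space under a normal load \cite{Bou}, written in Papkovich--Neuber form. That a capillary surface without inertia obeys a nonlocal parabolic equation is familiar from the quasistationary theory of G\"unther and Prokert \cite{GP} and Solonnikov \cite{Sol}. From \cite{ES,EBS,Zhang} we keep the splitting off of the problem with $\sigma=0$, the localization technique, the map $F_\lambda$ below, and the use of duality for uniqueness. Viewing the density as a perturbation of the Lam\'e system is also known, see for instance \cite{KS}. Apart from textbook facts, we quote only three constant coefficient results without surface tension (Theorem \ref{thm:Lame}), which \cite{Zhang} takes from the literature as well. No result proved in \cite{Zhang} is used.

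In Section \ref{sec:main} we state the theorem and deduce it from the existence of a parametrix. The parametrix is constructed for the flat problems in Section \ref{sec:flat}, and for $\Omega$ in Section \ref{sec:domain}.

\subsection{Notations and functional spaces}
We write $\R^N_+:=\{x_N>0\}$, $\R^N_0:=\{x_N=0\}$, $\Bn_0:=(0,\dots,0,-1)^\top$, $\Delta':=\sum_{j<N}\pa_j^2$ and $B_t:=\{|x|<t\}$. A hat denotes the Fourier transform in $x'=(x_1,\dots,x_{N-1})$. For $0<\ep<\pi/2$ and $\lambda_0\ge1$ let
\[
\Sigma_{\ep,\lambda_0}:=\{\lambda\in\mathbb C:\ |\arg\lambda|\le\pi-\ep,\ |\lambda|\ge\lambda_0\}.
\]
A map is called holomorphic on this set if it is so on a neighborhood. The norm of the Sobolev space $H^s_q$, over the domain on which the function is defined, is denoted by $\|\cdot\|_s$, and $W^s_q:=B^s_{q,q}$.

\begin{defi}\label{def:domain}
Let $N<r<\infty$. The domain $\Omega$ is \emph{of type $W^{3,2}_r$} if $\pa\Omega$ is the disjoint union of $\Gamma_0$ and $\Gamma_1$, either of which may be empty, and there are $\alpha,\beta,M>0$ with the following property. Each $x_0\in\Gamma_i$ is the origin of Cartesian coordinates in which, within the set $\{|x'|<\alpha,\ |x_N-\omega(x')|<\beta\}$, the domain is given by $x_N>\omega(x')$ and $\Gamma_i$ by $x_N=\omega(x')$. Here $\omega(0)=0$, and the norm of $\omega$ in $W^{3-i-1/r}_r(\{|x'|<\alpha\})$ is at most $M$.
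\end{defi}

Let $1<q\le r$. For such a domain the trace maps $H^s_q(\Omega)$ into $W^{s-1/q}_q(\Gamma_0)$ for $s=2,3$, and it has a bounded right inverse $\CE:W^{2-1/q}_q(\Gamma_0)\to H^2_q(\Omega)$. As $\Gamma_0$ is uniformly $C^2$, we may extend $\Bn$ to a bounded Lipschitz field on $\R^N$. On $\Omega$, $\R^N_+$ and $\R^N$, the inequalities of H\"older and Gagliardo--Nirenberg give
\begin{equation}\label{eq:prod}
\|af\|_0\le C\|a\|_{L_r}\|f\|_0^{1-N/r}\|f\|_1^{N/r}.
\end{equation}

\section{Main results}\label{sec:main}
\subsection{The resolvent problem}
We assume that $\gamma_1,\gamma_2$ are uniformly continuous on $\overline\Omega$ and that
\begin{equation}\label{hyp}
0<\rho_1\le\gamma_1\le\rho_2,\qquad 0<\gamma_2\le\rho_2,\qquad \|(\nabla\gamma_1,\nabla\gamma_2)\|_{L_r(\Omega)}\le\rho_2 .
\end{equation}

\begin{defi}
Let $\mathsf r_1,\mathsf r_2,\dots$ be the Rademacher functions. For a tuple $x=(x_1,\dots,x_n)$ in a Banach space put
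\begin{equation}\label{eq:tuple}
\|x\|:=\Big(\int_0^1\Big\|\sum_{l=1}^n\mathsf r_l(t)x_l\Big\|^q\,dt\Big)^{1/q}.
\end{equation}
A family $\mathcal T\subset\CL(X;Y)$ is \emph{$\CR$-bounded} if $\|(T_lx_l)_l\|\le C\|x\|$ for all $n$, $T_l\in\mathcal T$ and $x_l\in X$. The least such $C$ is denoted by $\CR_{\CL(X;Y)}(\mathcal T)$. By Kahane's inequality, the exponent $q$ in \eqref{eq:tuple} is immaterial.
\end{defi}

\begin{theo}\label{thm:main}
Let $0<\ep<\pi/2$, $\sigma,\mu,\nu>0$, $m\in\R$, $1<q<\infty$, $q':=q/(q-1)$, $N<r<\infty$ and $r\ge\max\{q,q'\}$. Let $\Omega$ be of type $W^{3,2}_r$, assume \eqref{hyp}, and put
\[
\CX_q:=H^1_q(\Omega)\times L_q(\Omega)^N\times L_q(\Omega)^N\times H^1_q(\Omega)^N\times W^{2-1/q}_q(\Gamma_0).
\]
There are $\lambda_0,r_b\ge1$ and operators
\[
\CP(\lambda)\in\CL\big(\CX_q;H^1_q(\Omega)\big),\quad \CA(\lambda)\in\CL\big(\CX_q;H^2_q(\Omega)^N\big),\quad \CH(\lambda)\in\CL\big(\CX_q;W^{3-1/q}_q(\Gamma_0)\big),
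\]
holomorphic in $\lambda\in\Sigma_{\ep,\lambda_0}$, with the following properties. For $d\in H^1_q(\Omega)$, $\BF\in L_q(\Omega)^N$, $\BG\in H^1_q(\Omega)^N$ and $K\in W^{2-1/q}_q(\Gamma_0)$, the triple
\[
(\eta,\Bu,h):=\big(\CP(\lambda),\CA(\lambda),\CH(\lambda)\big)(d,\BF,\lambda^{1/2}\BG,\BG,K)
\]
is the unique solution of \eqref{eq:main} in $H^1_q(\Omega)\times H^2_q(\Omega)^N\times W^{3-1/q}_q(\Gamma_0)$. For $\ell,j'=0,1$, $j=0,1,2$ and $\tau:=\operatorname{Im}\lambda$,
\begin{align*}
\CR_{\CL(\CX_q;H^1_q(\Omega))}\big\{(\tau\pa_\tau)^\ell\big(\lambda\CP(\lambda)\big):\lambda\in\Sigma_{\ep,\lambda_0}\big\}&\le r_b,\\
\CR_{\CL(\CX_q;H^{2-j}_q(\Omega)^N)}\big\{(\tau\pa_\tau)^\ell\big(\lambda^{j/2}\CA(\lambda)\big):\lambda\in\Sigma_{\ep,\lambda_0}\big\}&\le r_b,\\
\CR_{\CL(\CX_q;W^{3-j'-1/q}_q(\Gamma_0))}\big\{(\tau\pa_\tau)^\ell\big(\lambda^{j'}\CH(\lambda)\big):\lambda\in\Sigma_{\ep,\lambda_0}\big\}&\le r_b.
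\end{align*}
The constants $\lambda_0,r_b$ depend only on $\ep,\sigma,m,\mu,\nu,q,r,N,\rho_1,\rho_2$ and $\Omega$.
\end{theo}

This contains \cite[Theorem 2.4]{Zhang}, where $m$ is assumed to be large and $\lambda$ runs through a subset $\Lambda_{\ep,\lambda_0}$ of $\Sigma_{\ep,\lambda_0}$. For the analytic semigroup and the maximal regularity which follow from it, see \cite[Sections 2.2 and 2.3]{Zhang}.

\begin{rema}[How to read the estimates]\label{rem:R}
From now on, \emph{every norm estimate involving $\lambda$ is asserted for tuples}. This means that $\lambda=(\lambda_1,\dots,\lambda_n)\in(\Sigma_{\ep,\lambda_0})^n$, the functions are $n$-tuples, all operations act entry by entry, each Sobolev norm is understood as in \eqref{eq:tuple}, and the constants do not depend on $n$. Thus $\|T(\lambda)x\|\le C\|x\|$ says precisely that $\{T(\lambda)\}$ is $\CR$-bounded. Three rules allow us to compute as if $n=1$.
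\begin{enumerate}
\item An inequality $\|Tx\|\le a\|T_1x\|+b\|T_2x\|$ between linear maps independent of $\lambda$ passes to tuples with the same constants. Apply it to $\sum_l\mathsf r_l(t)x_l$ and use Minkowski's inequality.
\item The same is true if the norms are $\ell_q$ sums $(\sum_j\|\cdot\|^q)^{1/q}$, since $\sum_j$ commutes with the integral in \eqref{eq:tuple}.
\item For complex numbers $a_l$ we have $\|(a_lx_l)_l\|\le2\max_l|a_l|\,\|x\|$ by Kahane's contraction principle \cite{KW}. In particular, $\|x\|\le2\lambda_0^{-s}\|\lambda^sx\|$ for $s\ge0$.
\end{enumerate}
Constants $C$ depend only on the parameters listed in Theorem \ref{thm:main}. Constants $C_\delta$ may depend in addition on a localization radius $\delta$. Neither depends on $\lambda_0$.
\end{rema}

\subsection{Reduction to a parametrix}
For a domain $D$ we set
\[
Y_q(D):=L_q(D)^N\times H^1_q(D)^N\times H^2_q(D),\qquad \CY_q(D):=L_q(D)^N\times Y_q(D),
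\]
and define $F_\lambda:Y_q(D)\to\CY_q(D)$ by $F_\lambda(\Bf,\Bg,k):=(\Bf,\lambda^{1/2}\Bg,\Bg,k)$. For data $Z=(\Bf,\Bg',\Bg,k)\in\CY_q(D)$ we use a norm and a weaker seminorm,
\[
\|Z\|:=\|\Bf\|_0+\|\Bg'\|_0+\|\Bg\|_1+\|k\|_2,\qquad [Z]:=\|\Bg\|_0+\|k\|_1,
\]
and for the unknowns we use
\[
\|(\Bu,h)\|_\lambda:=\|\lambda\Bu\|_0+\|\lambda^{1/2}\Bu\|_1+\|\Bu\|_2+\|\lambda h\|_2+\|h\|_3 .
\]
Leaving the density aside, consider for $\Bu\in H^2_q(\Omega)^N$ and $h\in H^3_q(\Omega)$
\[
\CM(\Bu,h):=\big(\gamma_1\lambda\Bu-\Di\BS(\Bu),\ \ \BS(\Bu)\Bn+\sigma(m-\Delta_{\Gamma_0})h\,\Bn,\ \ \lambda h-\Bu\cdot\Bn\big).
\]
In an equation $\CM(\Bu,h)=z$ with $z\in Y_q(\Omega)$, the last two components are equalities of traces on $\Gamma_0$.

\begin{prop}\label{prop:para}
Under the assumptions of Theorem \ref{thm:main} there is $\lambda_*\ge1$ such that, for every sufficiently small $\delta>0$, there are holomorphic families
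\[
\CU(\lambda)\in\CL\big(\CY_q(\Omega);H^2_q(\Omega)^N\times H^3_q(\Omega)\big),\qquad \CV(\lambda)\in\CL\big(\CY_q(\Omega);Y_q(\Omega)\big)
\]
on $\Sigma_{\ep,\lambda_*}$ with the following properties. If $Z=F_\lambda z$ and $(\Bu,h)=\CU Z$, then
\begin{equation}\label{eq:para}
\CM(\Bu,h)=z+\CV Z,\qquad \Bu|_{\Gamma_1}=0.
\end{equation}
For all $\lambda_0\ge\lambda_*$ and all $Z\in\CY_q(\Omega)$ we have $\|\CU Z\|_\lambda\le C_\delta\|Z\|$ and, with $\theta:=\delta^{1-N/r}$,
\begin{equation}\label{es:para}
\|F_\lambda\CV Z\|\le\big(C\theta+C_\delta\lambda_0^{-1/2}\big)\|Z\|+C_\delta[Z],\qquad [F_\lambda\CV Z]\le C_\delta\lambda_0^{-1/2}\|Z\|.
\end{equation}
\end{prop}

We postpone the construction and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1: the density.} For $\varrho\in H^1_q(\Omega)$ let $\CQ\varrho:=\lambda^{-1}\big(\nabla(\gamma_2\varrho),-\gamma_2\varrho\,\Bn,0\big)$. With $\eta:=\lambda^{-1}(d-\gamma_1\di\Bu)$, problem \eqref{eq:main} becomes
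\begin{equation}\label{eq:red}
\CM(\Bu,h)-\CQ(\gamma_1\di\Bu)=z_0:=(\BF,\BG,\CE K)-\CQ d,\qquad\Bu|_{\Gamma_1}=0.
\end{equation}
By \eqref{eq:prod} and \eqref{hyp}, multiplication by $\gamma_1$ or $\gamma_2$ is bounded on $H^1_q(\Omega)$, and so $\|F_\lambda\CQ\varrho\|\le C\lambda_0^{-1/2}\|\varrho\|_1$. Hence
\[
\CW Z:=\CV Z-\CQ(\gamma_1\di\Bu),\qquad\text{where }(\Bu,h)=\CU Z,
\]
satisfies \eqref{es:para} too, after enlarging $C_\delta$.

{\bf Step 2: existence.} Fix $\delta$ so that $C\theta\le1/4$. Let $L$ be a value of $C_\delta$ for which $\CW$ satisfies both inequalities in \eqref{es:para}, and introduce the equivalent norm $\|Z\|_*:=\|Z\|+2L[Z]$. Choose $\lambda_0\ge\lambda_*$ with $(L+2L^2)\lambda_0^{-1/2}\le1/4$. Then
\begin{equation}\label{es:half}
\|F_\lambda\CW Z\|_*\le\tfrac12\|Z\|+L[Z]=\tfrac12\|Z\|_* .
\end{equation}
For $n=1$ this shows that $I+F_\lambda\CW$ is invertible on $\CY_q(\Omega)$, and the inverse is holomorphic in $\lambda$. For tuples it gives $\|Z\|_*\le2\|(I+F_\lambda\CW)Z\|_*$, so the inverse is $\CR$-bounded. Given $(d,\BF,\BG',\BG,K)\in\CX_q$, put
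\[
Z:=(I+F_\lambda\CW)^{-1}\big((\BF,\BG',\BG,\CE K)-F_\lambda\CQ d\big),\qquad(\Bu,h):=\CU Z,
\]
and let $\CP(\lambda),\CA(\lambda),\CH(\lambda)$ send these data to $\lambda^{-1}(d-\gamma_1\di\Bu)$, $\Bu$ and $h|_{\Gamma_0}$. These families are holomorphic, and the estimate of $\CU$ gives the asserted bounds for $\ell=0$. If $\BG'=\lambda^{1/2}\BG$, then $Z=F_\lambda z$ with $z:=z_0-\CW Z$, and \eqref{eq:para} turns into \eqref{eq:red}.

{\bf Step 3: the case $\ell=1$.} Carry out Steps 1 and 2 with $\ep/2$ in place of $\ep$, and let $T$ be one of $\lambda\CP$, $\lambda^{j/2}\CA$, $\lambda^{j'}\CH$. Put $s:=\frac12\sin(\ep/2)$. For $\lambda\in\Sigma_{\ep,2\lambda_0}$ the closed disc of radius $s|\lambda|$ about $\lambda$ lies in $\Sigma_{\ep/2,\lambda_0}$, and Cauchy's formula gives
\[
\tau\pa_\tau T(\lambda)=\frac{i\tau}{2\pi s\lambda}\int_0^{2\pi}T\big(\lambda(1+se^{it})\big)e^{-it}\,dt .
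\]
By Minkowski's inequality and the contraction principle, the $\CR$-bound of this family is at most $2/s$ times that of $T$. We replace $\lambda_0$ by $2\lambda_0$.

{\bf Step 4: uniqueness.} Enlarge $\lambda_0$ so that existence holds for the exponent $q'$ as well. Let $(\eta,\Bu,h)$ solve \eqref{eq:main} with zero data. Given $\BF\in C_0^\infty(\Omega)^N$, let $(\tilde\eta,\tilde\Bu,\tilde h)$ be a solution in the $q'$ class with the same $\lambda$ and the data $(0,\BF,0,0)$. The expression
\[
J:=\int_\Omega\Big(\gamma_1\lambda\,\Bu\cdot\tilde\Bu+\BS(\Bu):\nabla\tilde\Bu+\frac{\gamma_1\gamma_2}{\lambda}\di\Bu\,\di\tilde\Bu\Big)+\sigma\lambda\int_{\Gamma_0}\big(mh\tilde h+\nabla_{\Gamma_0}h\cdot\nabla_{\Gamma_0}\tilde h\big),
\]
formed without complex conjugation, is symmetric in the two solutions. Multiply the momentum equation of $\Bu$ by $\tilde\Bu$ and integrate by parts, using $\lambda\eta=-\gamma_1\di\Bu$ and $\tilde\Bu\cdot\Bn=\lambda\tilde h$. This gives $J=0$. All products are integrable by H\"older's inequality, so a cut-off at infinity justifies the computation for unbounded $\Omega$. Exchanging the two solutions gives $J=\int_\Omega\BF\cdot\Bu$. Hence $\Bu=0$. As in \cite{MM1}, the first and fourth equations of \eqref{eq:main} now give $\eta=0$ and $h=0$.
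\end{proof}

\section{Model problems in the half space and the whole space}\label{sec:flat}
There are three flat problems: type $0$ (free surface) and type $1$ (rigid wall) in $D=\R^N_+$, and type $2$ (interior) in $D=\R^N$. For a constant $\gamma\in[\rho_1,\rho_2]$ let
\[
\CM^\flat_\gamma(\Bu,h):=\big(\gamma\lambda\Bu-\Di\BS(\Bu),\ \ \BS(\Bu)\Bn_0-\sigma\Delta'h\,\Bn_0,\ \ \lambda h-\Bu\cdot\Bn_0\big).
\]
For type $0$, the last two components of an equation $\CM^\flat_\gamma(\Bu,h)=z$ are meant on $\R^N_0$. For types $1$ and $2$ we take $h=0$ and keep only the first component of the operator, of the data and of the remainders, replacing the others by zero.

\begin{prop}\label{prop:flat}
There is $\lambda_*\ge1$ such that, for each type and each $\gamma\in[\rho_1,\rho_2]$, there is a bounded linear map
\[
\CY_q(D)\ni Z\longmapsto(U,R),\qquad U=(\Bu,h)\in H^2_q(D)^N\times H^3_q(D),\quad R\in Y_q(D),
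\]
holomorphic in $\lambda\in\Sigma_{\ep,\lambda_*}$, with the following properties. If $Z=F_\lambda z$, then $\CM^\flat_\gamma U=z+R$, and for type $1$ also $\Bu=0$ on $\R^N_0$. For all $\lambda_0\ge\lambda_*$ and all $Z$,
\begin{equation}\label{es:flat}
\|U\|_\lambda\le C\|Z\|,\qquad\|F_\lambda R\|\le C\big(\lambda_0^{-1/2}\|Z\|+[Z]\big),\qquad[F_\lambda R]\le C\lambda_0^{-1/2}\|Z\|.
\end{equation}
\end{prop}

\subsection{Some preliminary results}
The following theorem involves neither surface tension nor a height function. It is \cite[Theorem 2.3]{GS} for type $0$, and it is due to \cite{ES} for types $1$ and $2$; see also \cite{EBS}. These papers remove a fixed disc from the sector, which makes no difference for large $|\lambda|$.

\begin{theo}\label{thm:Lame}
Let $0<\ep<\pi/2$, $1<q<\infty$, $\mu,\nu>0$, and $\BS_\lambda(\Bv):=\BS(\Bv)+\lambda^{-1}\di\Bv\,\BI$. Consider
\[
\lambda\Bv-\Di\BS_\lambda(\Bv)=\Bf\quad\text{in }D,
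\]
with $\BS_\lambda(\Bv)\Bn_0=\Bg$ on $\R^N_0$ for type $0$, and with $\Bv=0$ on $\R^N_0$ for type $1$. There are $\lambda_\flat\ge1$ and bounded linear maps $L_q(D)^N\times L_q(D)^N\times H^1_q(D)^N\ni(\Bf,\Bg',\Bg)\mapsto\Bv\in H^2_q(D)^N$, holomorphic in $\lambda\in\Sigma_{\ep,\lambda_\flat}$, such that $\Bv$ is a solution when $\Bg'=\lambda^{1/2}\Bg$, and, in the sense of Remark \ref{rem:R},
\[
\|\lambda\Bv\|_0+\|\lambda^{1/2}\Bv\|_1+\|\Bv\|_2\le C\big(\|\Bf\|_0+\|\Bg'\|_0+\|\Bg\|_1\big).
\]
\end{theo}

We also need two classical facts. The first is Mikhlin's theorem for families (\cite[Theorem 3.3]{ES}, \cite{KW}): scalar symbols which satisfy $|\pa^\alpha a(\xi')|\le C_\alpha|\xi'|^{-|\alpha|}$ for all $\alpha$, with common constants, define an $\CR$-bounded family on $L_q(\R^{N-1})$. Acting in $x'$, these multipliers are $\CR$-bounded on $H^s_q(\R^N_+)$ for $s=0,1,2$, by Fubini's theorem and because they commute with derivatives.

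The second is the regularity estimate for the Dirichlet Laplacian. Let $\mathcal S_+$ be the space of restrictions of Schwartz functions to $\R^N_+$. Then
\begin{equation}\label{es:Dir}
\|\phi\|_{s+2}\le C\|(1-\Delta)\phi\|_s\qquad(s=-1,0,1,2)
\end{equation}
for $\phi\in\mathcal S_+$ vanishing on $\R^N_0$, where $H^{-1}_q$ is the dual of $H^1_{q',0}$. This follows by odd reflection for $s\le0$, and then by tangential differentiation and the equation for $s=1,2$.

\subsection{The Boussinesq field}
All that is specific to surface tension is contained in the next lemma. Put
\[
b:=\frac{\sigma}{2\nu},\qquad c:=\frac{\sigma}{2\mu},\qquad\kappa=b+c,\qquad c_0:=(\nu-\mu)b-\sigma .
\]

\begin{lemm}\label{lem:B}
There are bounded linear maps $H^2_q(\R^N_+)\ni k\mapsto(h,\psi,\Bw)\in H^3_q\times H^3_q\times(H^2_q)^N$, holomorphic in $\lambda\in\Sigma_{\ep,1}$, such that
\begin{equation}\label{eq:B}
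\left\{\begin{aligned}
&\Di\BS(\Bw)=\mu\Bw+\nu\nabla\psi&&\text{in }\R^N_+,\\
&\BS(\Bw)\Bn_0-\sigma\Delta'h\,\Bn_0=c_0h\,\Bn_0&&\text{on }\R^N_0,\\
&\lambda h-\Bw\cdot\Bn_0=k&&\text{on }\R^N_0,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{es:B}
\|\lambda(h,\psi)\|_s+\|(h,\psi)\|_{s+1}+\|\lambda\Bw\|_{s-1}+\|\Bw\|_s\le C\|k\|_s\qquad(s=1,2).
\end{equation}
\end{lemm}

\begin{proof}
Let first $k\in\mathcal S_+$. With $A:=(1+|\xi'|^2)^{1/2}$ define
\[
\widehat p:=e^{-Ax_N}\widehat k(\xi',0),\qquad\widehat h:=\frac{\widehat p}{\lambda+\kappa A},\qquad\psi:=bh+c\,x_N\pa_Nh,\qquad\Bw:=\nabla\psi+2\kappa\,\pa_Nh\,\Bn_0 .
\]
These functions belong to $\mathcal S_+$, and $\Delta p=p$, $\Delta h=h$, $\lambda h-\kappa\pa_Nh=p$.

\emph{The equations.} From $\Delta\psi=\psi+2c\,\pa_N^2h$ we obtain
\[
\Delta\Bw=\Bw+2c\nabla\pa_N^2h,\qquad\di\Bw=\psi-2b\,\pa_N^2h .
\]
Since $\mu c=\nu b$, the first line of \eqref{eq:B} follows. On $\R^N_0$ we have $\psi=bh$, $\pa_N\psi=\kappa\pa_Nh$ and $\pa_N^2\psi=(b+2c)\pa_N^2h$, hence
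\[
w_N=-\kappa\pa_Nh,\qquad\pa_Nw_j+\pa_jw_N=0\quad(j<N),\qquad\pa_Nw_N=-b\,\pa_N^2h .
\]
The first of these identities gives $\lambda h+w_N=p=k$ on $\R^N_0$. The second says that the tangential stress vanishes. By the third, and as $\pa_N^2h=h-\Delta'h$, the normal stress is
\[
2\mu\pa_Nw_N+(\nu-\mu)\di\Bw=-2\nu b\,\pa_N^2h+(\nu-\mu)bh=\sigma\Delta'h+c_0h .
\]

\emph{The estimates.} Applying \eqref{es:Dir} to $p-k$ gives $\|p\|_s\le C\|k\|_s$ for $s=1,2$. Because $\kappa A>0$, we have $|\lambda+\kappa A|\ge\sin(\ep/2)(|\lambda|+\kappa A)$. Together with $|\pa^\alpha A|\le C_\alpha A^{1-|\alpha|}$ this yields
\[
\big|\pa_{\xi'}^\alpha(\lambda+\kappa A)^{-1}\big|\le C_\alpha(|\lambda|+A)^{-1}A^{-|\alpha|}.
\]
The functions $\lambda h$, $h$, $\pa_jh$ $(j<N)$ and $\pa_Nh$ arise from $p$ through the symbols $(\lambda,1,i\xi_j,-A)/(\lambda+\kappa A)$, which therefore satisfy Mikhlin's condition uniformly in $\lambda$. This proves \eqref{es:B} for $h$.

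Next, $x_Nh$ vanishes on $\R^N_0$ and $(1-\Delta)(x_Nh)=-2\pa_Nh$. So \eqref{es:Dir} gives $\|x_Nh\|_{t+1}\le C\|h\|_t$ for $t=1,2,3$. Since $x_N\pa_Nh=\pa_N(x_Nh)-h$, we conclude that
\[
\|\psi\|_t+\|\Bw\|_{t-1}\le C\|h\|_t\qquad(t=1,2,3).
\]
The map $h\mapsto(\psi,\Bw)$ is linear and independent of $\lambda$, so this also applies to $\lambda h$, and \eqref{es:B} follows. As $\mathcal S_+$ is dense in $H^2_q(\R^N_+)$ and the bounds are uniform in $\lambda$, the maps extend by continuity, and \eqref{eq:B}, \eqref{es:B} and holomorphy are preserved.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flat}}
Put $\lambda_*:=\max\{1,\lambda_\flat/\rho_1\}$ and let $Z=(\Bf,\Bg',\Bg,k)$. Let $\Bv$ be given by Theorem \ref{thm:Lame} for the parameter $\gamma\lambda$ and the data $(\Bf,\gamma^{1/2}\Bg',\Bg)$. For type $0$, let $(h,\psi,\Bw)$ be given by Lemma \ref{lem:B} for the datum $k+\Bv\cdot\Bn_0$. For the other types let $(h,\psi,\Bw):=0$. Define $U:=(\Bv+\Bw,h)$ and
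\[
R:=\Big(\frac{\nabla\di\Bv}{\gamma\lambda}+(\gamma\lambda-\mu)\Bw-\nu\nabla\psi,\ \ \Big(c_0h-\frac{\di\Bv}{\gamma\lambda}\Big)\Bn_0,\ \ 0\Big).
\]
If $Z=F_\lambda z$, the equations for $\Bv$ and \eqref{eq:B} add up to $\CM^\flat_\gamma U=z+R$. Theorem \ref{thm:Lame} and \eqref{es:B} with $s=2$ give $\|U\|_\lambda\le C\|Z\|$. For the remainder, \eqref{es:B} with $s=1$ suffices:
\[
\|F_\lambda R\|\le C\big(\lambda_0^{-1/2}\|\Bv\|_2+\|k\|_1+\|\Bv\|_1\big)\le C\big(\lambda_0^{-1/2}\|Z\|+[Z]\big).
\]
Finally, the last component of $R$ is zero, so $[F_\lambda R]\le2\lambda_0^{-1/2}\|F_\lambda R\|\le C\lambda_0^{-1/2}\|Z\|$. \qed

\section{Full problem in the general domain}\label{sec:domain}
It remains to prove Proposition \ref{prop:para}. We paste together the flat approximate solutions, and estimate the error caused by the variable coefficients at the end.

\subsection{Some auxiliary results}
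There are $\delta_0\in(0,1)$ and $C$ such that every $x_0\in\Gamma_i$ is the origin of Cartesian coordinates in which some map $\Phi:B_{\delta_0}\to\R^N$ satisfies
\begin{equation}\label{eq:chart}
\begin{gathered}
\Phi(0)=0,\qquad\|\Phi\|_{H^{3-i}_r(B_{\delta_0})}\le C,\qquad|\nabla\Phi(y)-\BI|\le C|y|^{1-N/r}\le\tfrac12,\\
\Phi^{-1}(\Omega)=B_{\delta_0}\cap\R^N_+,\qquad\Phi^{-1}(\pa\Omega)=\Phi^{-1}(\Gamma_i)=B_{\delta_0}\cap\R^N_0 .
\end{gathered}
\end{equation}
Indeed, by the trace theorem the function $\omega$ of Definition \ref{def:domain} has an extension $\tilde\omega\in H^{3-i}_r(\R^N)$ of norm at most $C$, with $\pa_N\tilde\omega=0$ on $\R^N_0$. The map $\Psi(y):=(y',y_N+\tilde\omega(y))$ sends $(y',0)$ to the graph of $\omega$. By Morrey's inequality $\nabla\Psi$ is uniformly H\"older continuous with exponent $1-N/r$, so $\Psi_N$ is strictly increasing in $y_N$ on a ball of fixed radius. The Jacobian matrix $\nabla\Psi(0)$ is bounded and has determinant $1$. Write it as $\mathbb O\mathbb T$, with $\mathbb O$ orthogonal and $\mathbb T$ upper triangular with positive diagonal. Then $\mathbb T^{\pm1}$ are uniformly bounded and preserve $\R^N_+$, and $\Phi:=\mathbb O^\top\Psi\circ\mathbb T^{-1}$ satisfies \eqref{eq:chart} in the coordinates rotated by $\mathbb O$.

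By \eqref{eq:chart}, $\Phi$ is a bi-Lipschitz diffeomorphism onto its image, and $B_{t/2}\subset\Phi(B_t)\subset B_{3t/2}$ for $t\le\delta_0$. By the chain rule and \eqref{eq:prod}, composition with $\Phi^{\pm1}$ is uniformly bounded in $H^s_q$, $0\le s\le3-i$, on functions supported inside the chart. Since $\CM$ keeps its form under rigid motions, we always write vector fields in the Cartesian frame of the chart at hand.

\subsection{Localization}
Let $0<\delta<\delta_0/7$. Take a smooth partition of unity $0\le\zeta_j\le1$ of $\R^N$, formed by the translates of one function along a cubic lattice of mesh $\delta/(4\sqrt N)$, with supports of diameter less than $\delta$. Keep those $j$ for which $\supp\zeta_j$ contains a point $p_j\in\overline\Omega$.
\begin{itemize}
\item If $\operatorname{dist}(p_j,\pa\Omega)\ge2\delta$, we say that $j$ has type $2$. We take $x_j:=p_j$ as the origin, put $\Phi_j:=\mathrm{id}$, and choose $\chi_j\in C_0^\infty(B_{2\delta})$ equal to $1$ on $B_\delta$.
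\item Otherwise we pick $x_j\in\pa\Omega$ with $|x_j-p_j|<2\delta$, and say that $j$ has type $i$ if $x_j\in\Gamma_i$. We let $\Phi_j$ be the chart at $x_j$, and choose $\chi_j\in C_0^\infty(B_{7\delta})$ equal to $1$ on $B_{6\delta}$.
\end{itemize}
We take $0\le\chi_j\le1$, depending only on the type of $j$ and on $\delta$. In both cases $\supp\zeta_j\subset\Phi_j(\{\chi_j=1\})$. The set $\Phi_j(\supp\chi_j)$ meets $\Gamma_i$ only if $j$ has type $i$. It lies within distance $13\delta$ of $p_j$, so the overlap of these sets is bounded in terms of $N$ alone.

For $Z\in\CY_q(\Omega)$ let $Z_j:=(\zeta_jZ)\circ\Phi_j$, extended by zero. This is a datum for the flat problem of the type of $j$; recall that only its first component is kept for types $1$ and $2$. If a derivative falls on $\zeta_j$, the resulting term contains only $\Bg$, $k$ or $\nabla k$. Hence the bounded overlap gives
\begin{equation}\label{es:cut}
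\Big(\sum_j\|Z_j\|^q\Big)^{1/q}\le C\|Z\|+C_\delta[Z],\qquad\Big(\sum_j[Z_j]^q\Big)^{1/q}\le C_\delta[Z].
\end{equation}
Conversely, for a function $\phi_j$ on the flat domain which vanishes outside $\supp\chi_j$, let $T_j\phi_j:=\phi_j\circ\Phi_j^{-1}$, extended by zero to $\Omega$. Again by the bounded overlap,
\begin{equation}\label{es:glue}
\Big\|\sum_jT_j\phi_j\Big\|_s\le C\Big(\sum_j\|\phi_j\|_s^q\Big)^{1/q}
\end{equation}
for $s=0,1,2$, and also for $s=3$ if only indices of type $0$ occur.

\subsection{Construction of the parametrix}
Let $\CM_j$ be the operator $\CM$ written in the variable $y=\Phi_j^{-1}(x)$, with only its first component kept for types $1$ and $2$. It is obtained by the substitutions
\begin{equation}\label{eq:pull}
\nabla_x=(\nabla\Phi_j)^{-\top}\nabla_y,\qquad\Bn=\frac{(\nabla\Phi_j)^{-\top}\Bn_0}{|(\nabla\Phi_j)^{-\top}\Bn_0|},\qquad\Delta_{\Gamma_0}=\sum_{l,l'<N}\mathfrak g^{-1/2}\pa_l\,\mathfrak g^{1/2}\mathfrak g^{ll'}\pa_{l'},
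\end{equation}
where $\mathfrak g$ and $(\mathfrak g^{ll'})$ are the determinant and the inverse of $(\pa_l\Phi_j\cdot\pa_{l'}\Phi_j)_{l,l'<N}$. We use these formulas for $y_N>0$ too, so that all components of $\CM_j$ are defined in the interior.

Let $(U_j,R_j)$ be assigned to $Z_j$ by Proposition \ref{prop:flat}, with the type of $j$ and $\gamma=\gamma_1(x_j)$. Put
\[
E_j:=\CM_j(\chi_jU_j)-\chi_j\CM^\flat_{\gamma_1(x_j)}U_j,\qquad\CU Z:=\sum_jT_j(\chi_jU_j),\qquad\CV Z:=\sum_jT_j(\chi_jR_j+E_j).
\]
In the next subsection we show that
\begin{equation}\label{es:E}
\|F_\lambda E_j\|\le\big(C\theta+C_\delta\lambda_0^{-1/2}\big)\|U_j\|_\lambda,\qquad[F_\lambda E_j]\le C_\delta\lambda_0^{-1/2}\|U_j\|_\lambda .
\end{equation}
From \eqref{es:flat} and \eqref{es:E} we get $\|\chi_jU_j\|_\lambda\le C_\delta\|Z_j\|$ and
\[
\|F_\lambda(\chi_jR_j+E_j)\|\le\big(C\theta+C_\delta\lambda_0^{-1/2}\big)\|Z_j\|+C_\delta[Z_j],\qquad[F_\lambda(\chi_jR_j+E_j)]\le C_\delta\lambda_0^{-1/2}\|Z_j\|.
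\]
Summing by means of \eqref{es:glue} and \eqref{es:cut}, we obtain $\|\CU Z\|_\lambda\le C_\delta\|Z\|$ and \eqref{es:para}. The same bounds, applied to the tails, show that for each $Z$ both series converge locally uniformly in $\lambda$. Thus $\CU$ and $\CV$ are holomorphic in the interior of the sector. Starting from a smaller $\ep$ and then doubling $\lambda_*$, we have holomorphy on $\Sigma_{\ep,\lambda_*}$ itself.

Now let $Z=F_\lambda z$. Then $Z_j=F_\lambda z_j$ with $z_j=(\zeta_jz)\circ\Phi_j=\chi_jz_j$, and Proposition \ref{prop:flat} gives
\[
\CM_j(\chi_jU_j)=z_j+\chi_jR_j+E_j .
\]
We apply $T_j$ and sum over $j$. Since $\sum_j\zeta_j=1$ on $\overline\Omega$, and only indices of type $i$ contribute on $\Gamma_i$, the result is \eqref{eq:para}.

\subsection{Proof of \eqref{es:E}}
Drop the index $j$ and write $U=(\Bu,h)$, $E=(E^1,E^2,E^3)$, $\gamma=\gamma_1(x_j)$. By \eqref{eq:pull} and Leibniz' rule,
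\begin{align*}
E^1&=\chi\,(\gamma_1\circ\Phi-\gamma)\lambda\Bu+\chi a_1\nabla^2\Bu+b_1\cdot(\nabla\Bu,\Bu),\\
E^2&=\chi a_2\nabla\Bu+\chi a_3\nabla^2h+b_2\cdot(\Bu,\nabla h,h),\\
E^3&=\chi a_4\Bu,
\end{align*}
where $E^2$ and $E^3$ are present only for type $0$. Note that $\lambda h$ has cancelled in $E^3$. Each matrix $a_l$ is a smooth function of $\nabla\Phi$ which vanishes for $\nabla\Phi=\BI$. Each entry of $b_1,b_2$ is a sum of products of $\chi$ or one of its derivatives, a smooth function of $\nabla\Phi$, and at most one second derivative of $\Phi$. Hence \eqref{eq:chart}, and Morrey's inequality for $\gamma_1\circ\Phi$, give
\[
|\chi(\gamma_1\circ\Phi-\gamma)|+|\chi a_l|\le C\theta,\qquad\|b_1\|_{L_r}\le C_\delta,\qquad\text{and for type $0$}\quad\|\chi a_l\|_{H^2_r}+\|b_2\|_{H^1_r}\le C_\delta .
\]
In particular $\nabla(\chi a_l)$ and $b_2$ are bounded by $C_\delta$ for type $0$. We estimate all terms with a coefficient in $L_r$ by \eqref{eq:prod}. For $b_1$ we combine it with Young's inequality, which gives $\|b_1\nabla\Bu\|_0\le\theta\|\Bu\|_2+C_\delta\|\Bu\|_1$. In this way we find
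\begin{align*}
\|E^1\|_0+\|E^2\|_1+\|E^3\|_2&\le C\theta\big(\|\lambda\Bu\|_0+\|\Bu\|_2+\|h\|_3\big)+C_\delta\big(\|\Bu\|_1+\|h\|_2\big),\\
\|\lambda^{1/2}E^2\|_0&\le C\theta\|\lambda^{1/2}\Bu\|_1+C_\delta\big(\|\lambda^{1/2}\Bu\|_0+\|\lambda^{1/2}h\|_2\big),\\
\|E^2\|_0+\|E^3\|_1&\le C_\delta\big(\|\Bu\|_1+\|h\|_2\big).
\end{align*}
By Remark \ref{rem:R}(3), every norm multiplied by $C_\delta$ is at most $2\lambda_0^{-1/2}\|U\|_\lambda$. This proves \eqref{es:E}, and with it Proposition \ref{prop:para} and Theorem \ref{thm:main}. \qed

\end{document}
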